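\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{The vertex algebra Hilbert problem for Lie superalgebras with isotropic roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

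\begin{abstract}
We show that the Hilbert finiteness theorems for vertex algebras do not extend to basic classical Lie superalgebras $\g$ with an isotropic root. If a conical vertex superalgebra contains currents for $\g$ of nonzero level, then its $\g$-orbifold is never strongly finitely generated. We prove the same for free field orbifolds, and for diagonal cosets at generic level.
\end{abstract}

\maketitle

\section{Introduction}

A vertex algebra is \emph{strongly finitely generated} if it is spanned by normally ordered products of finitely many fields and their derivatives. The vertex algebra Hilbert problem asks when this property passes from $V$ to an orbifold $V^G$.

For ordinary groups the known answers are positive. Linshaw treated reductive orbifolds of free field algebras and of affine vertex algebras at generic level \cite{L1,L2}. Creutzig and Linshaw extended this to generic $W$-superalgebras and to cosets by affine vertex algebras of reductive Lie algebras \cite{CL1,CL2}. Recently Riesen \cite{R} settled the problem for every finite group acting on a simple, strongly finitely generated vertex algebra with a connected grading.

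Orbifolds and cosets by Lie superalgebras arise in the same constructions. The superalgebras $\osp(1|2n)$, whose finite-dimensional modules are completely reducible, appear in \cite{CL3}. Cosets by affine $\gl(r|s)$ are studied in \cite{CKLSS}, where they are described by infinite strong generating sets. One would like to know whether such sets can be reduced to finite ones by decoupling relations, as happens for reductive groups. Classical invariant theory points both ways. The invariants of finitely many vectors and covectors for $\gl(m|n)$ are finitely generated \cite{S2}. Supersymmetric polynomials, which describe the adjoint invariants \cite{St,S1}, are not. The latter phenomenon is also visible in the critical level center of affine $\gl(1|1)$ \cite{MM}.

In this paper we answer the question in the negative for the superalgebras
\begin{equation}\label{list}
\begin{gathered}
\gl(m|n),\ \mathfrak{sl}(m|n)\ (m\ne n)\quad\text{with } m,n\ge1,\ m+n\ge3,\qquad \psl(n|n)\ (n\ge2),\\
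\osp(m|2n)\ (m\ge2,\ n\ge1),\qquad D(2,1;\lambda),\qquad F(4),\qquad G(3).
\end{gathered}
\end{equation}
This list contains every simple basic classical Lie superalgebra other than the Lie algebras and $\osp(1|2n)$ \cite{K}. There are three main results.

The first, Theorem \ref{main}, says that $V^\g$ is not strongly finitely generated whenever a conical vertex superalgebra $V$ contains currents for $\g$ of nonzero level. Nothing else is assumed about $V$. For the universal affine algebra this reflects the classical statement on adjoint invariants. The theorem, however, applies equally to its simple quotient and to all their conical extensions. For self-dual $V$ and $\g\ne\psl(n|n)$, level zero is allowed as well.

The second result, Theorem \ref{free}, covers free field algebras of arbitrary weights, on which $\g$ need not act by currents. The third, Theorem \ref{coset}, shows that diagonal cosets fail to be strongly finitely generated at all but countably many levels.

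All three proofs use a homomorphism from Zhu's $C_2$-algebra \cite{Z} of the orbifold or coset to polynomials with Sergeev's cancellation property \cite{S1}. For orbifolds it is obtained by twisting the vacuum with an operator similar to Li's $\Delta$-operator \cite{Li2}. On quadratic invariants it produces sums of exponentials, like those in the Kac--Radul description of $W_{1+\infty}$-modules \cite{KR}. We show that their Taylor coefficients lie in no finitely generated algebra of polynomials with the cancellation property. For cosets we combine this with the large level limit of \cite{CL1}.

\section{Twisting the vacuum}

We work over $\CC$ and write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$. A vertex superalgebra $V$ is \emph{conical} if it has a weight grading $V=\bigoplus_{n\in\frac12\ZZ_{\ge0}}V_n$ with $V_0=\CC\vac$ and $\dim V_n<\infty$. No conformal vector is required. We denote by $\varphi:V\to\CC$ the coefficient of $\vac$.

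Call an even linear map $\chi$ from a vertex superalgebra $U$ to a commutative algebra \emph{multiplicative} if
\[
\chi(\vac)=1,\qquad \chi(u_{(-1)}v)=\chi(u)\chi(v),\qquad \chi(u_{(-n)}v)=0\quad(n\ge2).
\]
These are the algebra homomorphisms on $U/C_2(U)$. If $u^1,\dots,u^l$ strongly generate $U$, then $\chi(u^1),\dots,\chi(u^l)$ generate the algebra $\chi(U)$. Comparing weights shows that $\varphi$ is multiplicative.

In this section $\g$ is any finite-dimensional Lie superalgebra equipped with an abelian subalgebra $\h\subset\g_{\bar0}$, a nonzero $\alpha\in\h^*$, and odd elements $e,f$ such that
\begin{equation}\label{datum}
[\xi,e]=\alpha(\xi)e\quad(\xi\in\h),\qquad h_\alpha:=[e,f]\in\h\setminus\{0\},\qquad \alpha(h_\alpha)=0.
\end{equation}
For $\g$ in \eqref{list}, and for $\gl(1|1)$, we take $\h$ to be a Cartan subalgebra and $\alpha$ an isotropic odd root. The elements $e,f$ are root vectors for $\pm\alpha$ that pair nontrivially under the invariant form. Put
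\[
\Lambda=\{P\in\CC[\h] : P(\xi+th_\alpha)=P(\xi)\text{ for all }t\in\CC\text{ and }\xi\in\ker\alpha\}.
\]

An \emph{affine action} of $\g$ on a conical $V$ is an even linear map $J:\g\to V_1$ whose modes $y(n)=J(y)_{(n)}$ satisfy
\[
[y(m),y'(n)]=[y,y'](m+n)+m\delta_{m+n,0}B(y,y').
\]
Here $B$ is an invariant form, called the level. Then $\g$ acts on $V$ by the derivations $y(0)$, and $V^\g$ denotes their joint kernel. We have $\varphi\circ y(0)=0$ for all $y\in\g$. The operators $\xi(1)$, $\xi\in\h$, lower the weight by one. They commute with each other and with the operators $\xi'(0)$, $\xi'\in\h$.

\begin{lem}\label{exp}
For $\xi\in\h$ and $a,b\in V$,
\[
e^{\xi(1)}Y(a,z)b=Y\bigl(e^{z\xi(0)}e^{\xi(1)}a,z\bigr)e^{\xi(1)}b\qquad\text{in }V((z)).
\]
\end{lem}

\begin{proof}
The commutator formula gives
\[
\xi(1)Y(a,z)b=Y\bigl((\xi(1)+z\xi(0))a,z\bigr)b+Y(a,z)\xi(1)b .
\]
Iterate this identity and sum. All vectors $\xi(0)^i\xi(1)^ja$ and $\xi(1)^jb$ lie in a finite-dimensional space, so only finitely many terms contribute to each power of $z$.
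\end{proof}

\begin{prop}\label{chi}
The formula $\chi(u)(\xi)=\varphi(e^{\xi(1)}u)$ defines a multiplicative map $\chi:V^\g\to\Lambda$.
\end{prop}

\begin{proof}
Since $\xi(1)$ is linear in $\xi$ and lowers weights, $\chi(u)$ is a polynomial. If $u\in V^\g$ then $\xi(0)u=0$, and Lemma \ref{exp} gives
\[
e^{\xi(1)}(u_{(n)}v)=(e^{\xi(1)}u)_{(n)}(e^{\xi(1)}v).
\]
As $\varphi$ is multiplicative and $\xi(1)\vac=0$, the map $\chi$ is multiplicative.

Now let $\xi\in\ker\alpha$ and $v=e^{\xi(1)}u$. We have $[\xi(1),e(0)]=\alpha(\xi)e(1)=0$, so $e(0)v=0$. The derivative of $\chi(u)$ at $\xi$ in the direction $h_\alpha$ equals
\[
\varphi(h_\alpha(1)v)=\varphi(e(0)f(1)v)+\varphi(f(1)e(0)v)=0 .
\]
Since $h_\alpha\in\ker\alpha$, this derivative vanishes along the whole line $\xi+\CC h_\alpha$. Hence $\chi(u)\in\Lambda$.
\end{proof}

We next evaluate $\chi$ on quadratic invariants. By a \emph{dual pair} in $V$ we mean two finite-dimensional $\g$-submodules $M,M'\subset V$ and an integer $r$ such that
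\[
\langle a,b\rangle=\varphi(a_{(r-1)}b)
\]
is a perfect pairing $M\times M'\to\CC$. This pairing is even and $\g$-invariant. Let $M_\mu$, $\mu\in\h^*$, be the generalized weight spaces of $M$. Choose a basis $\{a_i\}$ of $M$ consisting of even or odd generalized weight vectors. Define $b_i\in M'$ by $\langle a_j,b_i\rangle=(-1)^{|a_i|}\delta_{ij}$, and set
\begin{equation}\label{Omega}
\Omega(z)=\sum_i Y(a_i,z)b_i .
\end{equation}
The tensor $\sum_i a_i\otimes b_i$ corresponds to the identity under $M\otimes M'\cong M\otimes M^*\cong\operatorname{End}M$. It is therefore invariant, and all coefficients of $\Omega(z)$ lie in $V^\g$.

\begin{lem}\label{bilocal}
There are $p_\mu\in\CC[\h][z,z^{-1}]$ such that
\[
\chi(\Omega(z))(\xi)=\sum_\mu e^{z\mu(\xi)}p_\mu(\xi,z),
\]
where $\mu$ runs over the weights of $M$. The coefficient of $z^{-r}$ in $p_\mu(0,z)$ is $\sdim M_\mu$.
\end{lem}

\begin{proof}
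By Lemma \ref{exp} the formula holds with
\[
p_\mu(\xi,z)=\sum_{a_i\in M_\mu}\varphi\Bigl(Y\bigl(e^{\xi(1)}e^{z(\xi(0)-\mu(\xi))}a_i,z\bigr)e^{\xi(1)}b_i\Bigr).
\]
The exponentials in this expression are finite sums. For homogeneous $a,b$, only one mode of $a$ maps $b$ into $V_0$. Hence $p_\mu$ is polynomial in $\xi$ and $z^{\pm1}$. At $\xi=0$ its coefficient of $z^{-r}$ is $\sum_{a_i\in M_\mu}\langle a_i,b_i\rangle=\sdim M_\mu$.
\end{proof}

\section{Warmup: $\gl(1|1)$}

Let $V$ be generated by even fields $\beta,\gamma$ and odd fields $b,c$ of weight $\frac12$, with
\[
\beta(z)\gamma(w)\sim (z-w)^{-1},\qquad b(z)c(w)\sim(z-w)^{-1}.
\]
The quadratic currents give an affine action of $\gl(1|1)$, with $\beta,b$ spanning the standard module. Write $\xi=\operatorname{diag}(s+t,t)$. Then $\alpha(\xi)=s$, the element $h_\alpha$ is the identity matrix, and $\Lambda=\CC+s\,\CC[s,t]$.

The spaces $M=\CC\beta+\CC b$ and $M'=\CC\gamma+\CC c$ form a dual pair, and
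\[
\chi(\Omega(z))=\frac{e^{(s+t)z}-e^{tz}}{z}.
\]
The invariant $\beta_{(-n)}\gamma-b_{(-n)}c$ of weight $n\geq1$ is therefore sent to
\[
\frac{(s+t)^n-t^n}{n!}=\frac{s\,t^{n-1}}{(n-1)!}+O(s^2).
\]
A product of two homogeneous elements of $\Lambda$ of positive degree is divisible by $s^2$. So none of these invariants can be expressed through invariants of lower weight.

For a general module the term linear in $s$ may vanish. In the next section we therefore consider all powers of $s$ at once.

\section{The orbifold $V^\g$}

\subsection{A criterion}

We keep the general setting \eqref{datum}. Choose $\xi_0\in\h$ with $\alpha(\xi_0)=1$ and a complement $\h'$ to $\CC h_\alpha$ in $\ker\alpha$. Write
\[
\xi=\eta+s\xi_0+th_\alpha,\qquad \eta\in\h',
\]
so that $\CC[\h]=\CC[\h'][s,t]$. For an integer $K\ge0$, let $\Lambda_K$ be the span of the elements $P(\eta)s^jt^i$ with $i\le Kj$. Each $\Lambda_K$ is a subalgebra. A polynomial lies in $\Lambda$ exactly when its value at $s=0$ is independent of $t$, so
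\[
\Lambda=\bigcup_{K\ge0}\Lambda_K .
\]
In particular, every finitely generated subalgebra of $\Lambda$ is contained in some $\Lambda_K$.

\begin{lem}\label{slope}
Let $E=\sum_\mu e^{z\mu(\xi)}p_\mu(\xi,z)$ be a finite sum over distinct $\mu\in\h^*$, with $p_\mu\in\CC[\h][z,z^{-1}]$. Suppose that $p_\nu\ne0$ for some $\nu$ with $\nu(h_\alpha)\ne0$. Then no $\Lambda_K$ contains all coefficients of $E\in\CC[\h]((z))$.
\end{lem}

\begin{proof}
Group the terms according to $c=\mu(h_\alpha)$:
\[
E=\sum_c e^{ctz}E_c,\qquad E_c=\sum_{\mu(h_\alpha)=c}e^{z\mu(\eta+s\xi_0)}p_\mu .
\]
Each $E_c$ is a polynomial in $t$. Put $c_0=\nu(h_\alpha)\ne0$. The linear forms $\mu(\eta+s\xi_0)$ occurring in $E_{c_0}$ are distinct, and exponentials with distinct exponents are linearly independent over Laurent polynomials. Hence $E_{c_0}\ne0$.

Choose $j$ such that $s^j$ has a nonzero coefficient in $E_{c_0}$. Let $F_c\in\CC[\h']((z))[t]$ be the coefficient of $s^j$ in $E_c$. The coefficient of $s^j$ in $E$ is then
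\[
F=\sum_c e^{ctz}F_c,\qquad F_{c_0}\ne0 .
\]

Suppose that all coefficients of $E$ lie in $\Lambda_K$. Take $D$ larger than $Kj$ and than the $t$-degree of every $F_c$. Then $\partial_t^DF=0$, so $F$ is annihilated by
\[
\mathcal D=\partial_t^D\prod_{c\ne0,\,c_0}(\partial_t-cz)^D .
\]
The operator $\mathcal D$ also annihilates $e^{ctz}F_c$ for each $c\ne c_0$. Thus
\[
0=e^{-c_0tz}\,\mathcal D\bigl(e^{c_0tz}F_{c_0}\bigr)=(\partial_t+c_0z)^D\prod_{c\ne0,\,c_0}\bigl(\partial_t+(c_0-c)z\bigr)^DF_{c_0}.
\]
Each factor on the right multiplies the leading coefficient in $t$ by a nonzero multiple of $z$. This contradicts $F_{c_0}\ne0$.
\end{proof}

Call a finite-dimensional $\g$-module $M$ \emph{charged} if it has a weight $\nu$ with
\[
\nu(h_\alpha)\ne0\qquad\text{and}\qquad\sdim M_\nu\ne0 .
\]
A dual pair $(M,M')$ is charged if $M$ is.

\begin{prop}\label{criterion}
Let $V$ be conical, with an affine action of $\g$ and a charged dual pair. Let $U\subset V^\g$ be a vertex subalgebra containing the coefficients of $\Omega(z)$. Then $\chi(U)$ is contained in no $\Lambda_K$, and $U$ is not strongly finitely generated.
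\end{prop}

\begin{proof}
The first assertion follows from Lemmas \ref{bilocal} and \ref{slope}. If $U$ were strongly finitely generated, then $\chi(U)$ would be a finitely generated subalgebra of $\Lambda$ by Proposition \ref{chi}. It would then lie in some $\Lambda_K$.
\end{proof}

\subsection{Basic classical Lie superalgebras}

From now on $\g$ is one of the superalgebras \eqref{list}. We use the following standard facts \cite{K}. The zero weight space of $\g$ is $\h$, and each root space is purely even or purely odd. The element $h_\alpha$ is not central, so there is a root $\rho$ with $\rho(h_\alpha)\ne0$. In particular, the adjoint module is charged. The ideal generated by any root vector is $[\g,\g]$. Finally, if $\g\ne\psl(n|n)$, the simple roots are linearly independent. In that case there is a homomorphism $p$ from the root lattice $Q$ to $\ZZ/2\ZZ$ giving the parity of each root space.

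\begin{lem}\label{summand}
Let $\g\ne\psl(n|n)$, and let $M$ be a finite-dimensional $\g$-module with $[\g,\g]M\ne0$. Then $M$ has a charged direct summand $N$. If $M$ is paired perfectly and invariantly with $M'$, then $N$ is paired perfectly with a submodule $N'\subset M'$.
\end{lem}

\begin{proof}
If all weights of $M$ vanished on $h_\alpha$, the root space $\g_\rho$ would act by zero, and so would $[\g,\g]$. Hence there is a weight $\nu$ with $\nu(h_\alpha)\ne0$. Choose $\epsilon\in\ZZ/2\ZZ$ such that the part $M_{\nu,\epsilon}$ of $M_\nu$ of parity $\epsilon$ is nonzero, and put
\[
N=\bigoplus_{\sigma\in Q}M_{\nu+\sigma,\;\epsilon+p(\sigma)} .
\]
This is a submodule, and so is the sum $N_1$ of all remaining spaces $M_{\mu,\epsilon'}$. We have $M=N\oplus N_1$ and $\sdim N_\nu=\pm\dim M_{\nu,\epsilon}\ne0$. For $N'$ take the annihilator of $N_1$.
\end{proof}

We say that a conical $V$ is \emph{self-dual} if the pairing $\varphi(a_{(2n-1)}b)$ is perfect on each $V_n$. This holds for a simple vertex operator superalgebra of CFT type with $L(1)V_1=0$. Indeed, such an algebra has a nondegenerate invariant form (cf.\ \cite{Li1}). On each summand $L(-1)^j\ker L(1)$ of $V_n$ the two pairings agree up to a nonzero factor, and distinct summands are orthogonal for both.

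\begin{thm}\label{main}
Let $\g$ be as in \eqref{list}, and let $V$ be a conical vertex superalgebra with an affine action of $\g$ of level $B$. Assume one of the following.

(i) The form $B$ is nondegenerate.

(ii) $V$ is self-dual, $\g\ne\psl(n|n)$, and $[\g,\g]$ acts nontrivially on $V$.

\noindent Then $V$ has a charged dual pair, and $V^\g$ is not strongly finitely generated.
\end{thm}

\begin{proof}
In case (i) take $M=M'=J(\g)$ and $r=2$. We have $\langle J(y),J(y')\rangle=B(y,y')$. So $J$ is injective, the pairing is perfect, and $M$ is the adjoint module, which is charged.

In case (ii) choose a weight $w$ with $[\g,\g]V_w\ne0$, and apply Lemma \ref{summand} to $M=M'=V_w$ with $r=2w$.

In both cases Proposition \ref{criterion} applies to $U=V^\g$.
\end{proof}

Fix a nondegenerate invariant form $(\,,\,)$ on $\g$. Let $V^k(\g)$ be the universal affine vertex superalgebra of level $k(\,,\,)$, and let $L_k(\g)$ be its simple graded quotient.

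\begin{cor}
For every $k\ne0$, the orbifold $L_k(\g)^\g$ is not strongly finitely generated. The same holds for the $\g$-orbifold of any conical vertex superalgebra that receives a graded homomorphism from $V^k(\g)$.
\end{cor}

\begin{rem}\label{groups}
Proposition \ref{criterion} also covers smaller orbifolds. Suppose that a supergroup $G$, possibly disconnected, acts on $V$ by graded automorphisms, that its Lie superalgebra contains $\g$, and that it preserves $M$ and $M'$. Then $\Omega(z)$ is $G$-invariant, so $V^G$ is not strongly finitely generated. An example is $G=\mathrm{OSp}(m|2n)$ with $M=M'=J(\g)$.
\end{rem}

\section{Free field orbifolds}

Let $r\ge1$, and let $W$ be a finite-dimensional superspace with a nondegenerate even bilinear form satisfying $(a,b)=(-1)^{r+|a||b|}(b,a)$. Denote by $\cF(W,r)$ the universal vertex superalgebra generated by $W$ with
\[
a(z)b(w)\sim\frac{(a,b)}{(z-w)^r}.
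\]
The case $r=1$ gives $\beta\gamma$-systems and free fermions, and $r=2$ gives Heisenberg algebras and symplectic fermions. A \emph{free field algebra} is a finite tensor product $\cF=\bigotimes_i\cF(W_i,r_i)$.

Suppose that $\g$ acts on each $W_i$ preserving the form. Then $\g$ acts on $\cF$ by derivations. If $r_i>1$, this action is in general not given by currents, so we first map $\cF$ to an algebra where it is.

Let $W=\bigoplus_iW_i$ be the orthogonal sum. Let $\cS$ be the $\beta\gamma bc$-system with generators $\beta^a,\gamma^a$ of weight $\frac12$ and parity $|a|$, depending linearly on $a\in W$, such that
\[
\beta^a(z)\gamma^b(w)\sim\frac{(a,b)}{z-w},\qquad \beta^a(z)\beta^b(w)\sim\gamma^a(z)\gamma^b(w)\sim0 .
\]
This algebra is conical. Its usual quadratic currents for $\gl(W)$ give an affine action of $\g$ with $y(0)\beta^a=\beta^{ya}$ and $y(0)\gamma^a=\gamma^{ya}$.

\begin{lem}\label{iota}
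There is a $\g$-equivariant homomorphism of vertex superalgebras $\iota:\cF\to\cS$ with
\[
\iota(a)=\beta^a+\frac{\partial^{r_i-1}\gamma^a}{2\,(r_i-1)!}\qquad(a\in W_i).
\]
\end{lem}

\begin{proof}
Let $a,b\in W_i$ and $r=r_i$. By skew-symmetry, $\gamma^a(z)\beta^b(w)\sim(-1)^{r-1}(a,b)(z-w)^{-1}$. Differentiating, we find that each of the two cross terms in $\iota(a)(z)\iota(b)(w)$ contributes $\frac12(a,b)(z-w)^{-r}$. Fields coming from different $W_i$ have regular products. The universal property of $\cF$ now gives $\iota$, which is equivariant because it is so on generators.
\end{proof}

The map $\iota$ need not preserve weights. This does not matter, since neither a dual pair nor the subalgebra $U$ in Proposition \ref{criterion} is required to be graded.

\begin{thm}\label{free}
Let $\g$ be as in \eqref{list}, acting on $\cF=\bigotimes_i\cF(W_i,r_i)$ as above. Assume that some $W_i$ has a charged direct summand. For $\g\ne\psl(n|n)$ this holds as soon as $[\g,\g]$ acts nontrivially on $\cF$. Then $\cF^\g$ is not strongly finitely generated.
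\end{thm}

\begin{proof}
The assertion about $\g\ne\psl(n|n)$ is Lemma \ref{summand}. Let $N\subset W_i$ be a charged summand, and let $N'\subset W_i$ be the annihilator of a complementary submodule. We have
\[
\varphi\bigl(\iota(a)_{(r_i-1)}\iota(b)\bigr)=(a,b)\qquad(a,b\in W_i),
\]
so $(\iota(N),\iota(N'))$ is a charged dual pair in $\cS$. Its series $\Omega(z)$ is the image under $\iota$ of the series \eqref{Omega} formed from $N$ and $N'$ in $\cF$, whose coefficients lie in $\cF^\g$.

By Proposition \ref{criterion}, the subalgebra $\iota(\cF^\g)\subset\cS^\g$ is not strongly finitely generated. It is a quotient of $\cF^\g$, so $\cF^\g$ is not strongly finitely generated either.
\end{proof}

\section{Diagonal cosets}

Let $A$ be a conical vertex superalgebra with an affine action of $\g$. The commutant of the diagonal currents in $V^k(\g)\otimes A$ is
\[
\cC^k=\bigl(V^k(\g)\otimes A\bigr)^{\g[T]},\qquad \g[T]=\operatorname{span}\{y(n):y\in\g,\ n\ge0\}.
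\]
As in \cite{CL1}, we compare $\cC^k$ with $A^\g$ by letting $k$ tend to infinity. Complete reducibility is not available here, so we construct the lifts of invariants directly.

Let $\kappa=k^{-1}$ be an indeterminate and put $\bar y(-n)=\kappa\,y(-n)$ for $n\ge1$. Let $\cV$ be the $\CC[\kappa]$-span of the monomials in the $\bar y(-n)$ applied to the vacuum. We have
\begin{align*}
[\bar y(-n),\bar y'(-m)]&=\kappa\,\overline{[y,y']}(-n-m),\\
[y(n),\bar y'(-m)]&=\kappa\,[y,y'](n-m)+n\delta_{n,m}(y,y').
\end{align*}
Hence $\cV$ has a PBW basis over $\CC[\kappa]$ and is stable under $\g[T]$. Its specialization at $\kappa\ne0$ is $V^{1/\kappa}(\g)$. Its specialization $\cV_0$ at $\kappa=0$ is the free supercommutative algebra on the $\bar y(-n)$, on which $\g[T]$ acts by the derivations
\begin{equation}\label{gauge}
y(n)\,\bar y'(-m)=
\begin{cases}
\overline{[y,y']}(n-m),&n<m,\\
n\,(y,y'),&n=m,\\
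0,&n>m.
\end{cases}
\end{equation}
Let $\varepsilon:\cV\to\CC[\kappa]$ be the coefficient of the vacuum.

\begin{lem}\label{lift}
There is a localization $\cO$ of $\CC[\kappa]$ at countably many polynomials, none vanishing at $\kappa=0$, with the following property. Every $u\in A^\g$ has a lift
\[
c(u)\in(\cO\otimes_{\CC[\kappa]}\cV\otimes A)^{\g[T]},\qquad(\varepsilon\otimes1)c(u)=u .
\]
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the span of the $y(n)$ with $n\ge1$. Consider the map from $\cV$ to the graded dual of $U(\mathfrak a)$ defined by the pairing $(X,v)\mapsto\varepsilon(Xv)$. In each weight $d$ it is a map between free $\CC[\kappa]$-modules of the same finite rank. Let $D_d(\kappa)$ be its determinant.

We claim that $D_d(0)\ne0$. By \eqref{gauge}, an element $y(n)\in\mathfrak a$ acts on $\cV_0$ as a derivation with constant coefficients plus a derivation preserving polynomial degree. The constant parts span all partial derivatives. Let $0\ne v\in\cV_0$, and let $v_l$ be its nonzero component of least polynomial degree $l$. If $X$ is a product of $l$ elements of $\mathfrak a$, then $\varepsilon(Xv)$ is obtained by applying their constant parts to $v_l$. This is nonzero for a suitable $X$, which proves the claim.

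Let $\cO$ be obtained by inverting all $D_d$. Over $\cO$, the $\mathfrak a$-module $\cV$ is the graded dual of $U(\mathfrak a)$. Since $\mathfrak a$ lowers weights in $A$, Frobenius reciprocity shows that
\[
\varepsilon\otimes1:(\cO\otimes_{\CC[\kappa]}\cV\otimes A)^{\mathfrak a}\longrightarrow\cO\otimes A
\]
is bijective. This map is $\g$-equivariant, so the preimage of $u\in A^\g$ is invariant under all of $\g[T]$.
\end{proof}

For $\xi\in\h$, define a $\CC[\kappa]$-linear map $\psi_\xi:\cV\to\CC[\kappa]$ on PBW monomials by the substitutions
\[
\bar y(-1)\mapsto(\xi,y),\qquad \bar y(-n)\mapsto0\quad(n\ge2).
\]
For $c\in\cV\otimes A$ put $\Psi(c)(\xi)=(\psi_\xi\otimes\varphi)(c)$. This is a polynomial in $\xi$. We use the same notation after localizing or specializing $\kappa$.

\begin{lem}\label{Psi}
(i) For $k\in\CC^\times$, the map $\Psi$ is multiplicative on $\cC^k$ and takes it into $\Lambda$.

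(ii) For $u\in A^\g$, the value of $\Psi(c(u))(\xi)$ at $\kappa=0$ is $\chi(u)(-\xi)$.
\end{lem}

\begin{proof}
(i) On $V^k(\g)$, the map $\psi_\xi$ is the projection to $V^k(\g)/C_2(V^k(\g))=S(\g)$ followed by the evaluation $\mathrm{ev}_{k\xi}:y\mapsto(k\xi,y)$. So $\psi_\xi$ is multiplicative, and hence so is $\psi_\xi\otimes\varphi$.

If $c\in\cC^k$, then $(1\otimes\varphi)c$ is $\g$-invariant, and so is its image $P\in S(\g)$. It remains to see that $\xi\mapsto\mathrm{ev}_\xi(P)$ lies in $\Lambda$. This is Sergeev's condition \cite{S1}, and we recall the argument. Let $\partial_x$ be the derivation of $S(\g)$ with $\partial_xy=(x,y)$. Then $\partial_{h_\alpha}=[\ad e,\partial_f]$. If $\alpha(\xi)=0$, then $(\xi,[e,y])=([\xi,e],y)=0$ for all $y$, so $\mathrm{ev}_\xi\circ\ad e=0$. Since also $(\ad e)P=0$, we get $\mathrm{ev}_\xi(\partial_{h_\alpha}P)=0$.

(ii) On $\cV_0$, both $\psi_\xi$ and $\varepsilon\circ e^{\xi(1)}$ are algebra homomorphisms. By \eqref{gauge},
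\[
\varepsilon\bigl(e^{\xi(1)}\bar y(-m)\bigr)=\frac{1}{m!}\bigl(\xi,(\ad\xi)^{m-1}y\bigr).
\]
This equals $(\xi,y)$ for $m=1$, and it vanishes for $m\ge2$ by invariance of the form. So the two homomorphisms agree. The vector $c(u)$ is annihilated by $\xi(1)\otimes1+1\otimes\xi(1)$. Therefore, at $\kappa=0$,
\[
\Psi(c(u))(\xi)=(\varepsilon\otimes\varphi)(e^{\xi(1)}\otimes1)c(u)=(\varepsilon\otimes\varphi)(1\otimes e^{-\xi(1)})c(u)=\varphi(e^{-\xi(1)}u).\qedhere
\]
\end{proof}

\begin{thm}\label{coset}
Let $\g$ be as in \eqref{list}, and let $A$ satisfy hypothesis (i) or (ii) of Theorem \ref{main}. Then, for all but countably many $k\in\CC$, the coset $\cC^k$ is not strongly finitely generated.
\end{thm}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{criterion}, for each $K\ge0$ there is $u_K\in A^\g$ with $\chi(u_K)\notin\Lambda_K$. Thus, in the coordinates of Section 4.1, some monomial $\eta^\sigma s^jt^i$ with $i>Kj$ occurs in $\chi(u_K)$. Let $q_K\in\cO$ be the coefficient of the same monomial in $\Psi(c(u_K))$. By Lemma \ref{Psi}(ii) we have $q_K(0)\ne0$, so the rational function $q_K$ has finitely many zeros.

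Take $k\ne0$ such that $k^{-1}$ is not a zero of any $D_d$ or any $q_K$. This excludes countably many values. Each $c(u_K)$ then specializes to an element of $\cC^k$ whose image under $\Psi$ lies outside $\Lambda_K$. Hence $\Psi(\cC^k)$ is a subalgebra of $\Lambda$ contained in no $\Lambda_K$, and it is not finitely generated. By Lemma \ref{Psi}(i), $\cC^k$ is not strongly finitely generated.
\end{proof}

\begin{cor}
Fix $\ell\ne0$. For all but countably many $k$, neither
\[
\bigl(V^k(\g)\otimes V^\ell(\g)\bigr)^{\g[T]}\qquad\text{nor}\qquad\bigl(V^k(\g)\otimes L_\ell(\g)\bigr)^{\g[T]}
\]
is strongly finitely generated.
\end{cor}

\section{Future work}

\begin{rem}
The following questions are not settled here.
\begin{enumerate}
\item Outside the free field case, our proofs need $\g$ to act by currents. We do not know whether Theorem \ref{main} holds for every nontrivial action by derivations on a simple conical vertex superalgebra.
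\item Theorem \ref{coset} does not identify the exceptional levels. It also says nothing about the simple quotients of the cosets, which can be much smaller.
\item Proposition \ref{criterion} holds for any $\g$ with the data \eqref{datum}. It gives no information on modules whose weight spaces all have superdimension zero, such as the standard module of $\mathfrak q(n)$. The queer case therefore needs a further argument.
\end{enumerate}
\end{rem}

\end{document}
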